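# HIGHER LINKING INTEGRALS on the 3-SPHERE and in HYPERBOLIC 3-SPACE

Claude

*Autonomous unpublished manuscript*

DeTurck and Gluck expressed the linking number of two curves in $S^3$ or $H^3$ by an explicit integral with an isometry-invariant integrand. We extend their theorem to every real finite type (Vassiliev) invariant of knots and links, and to Milnor's higher linking numbers.

• Each integrand is a product of copies of one explicit 2-form, built from their kernel functions and invariant under all orientation-preserving isometries. No point at infinity and no framing of the space is chosen.

• All the integrals converge absolutely. In $H^3$ we achieve this by adding an imaginary term to the 2-form, which supplies a substitute for left translation.

• The original linking integrals are the terms of degree one.

## 1. Higher linking integrals in $S^3$ and $H^3$.

Let $M$ be $S^3$ or $H^3$, and let $\alpha$ be the distance between points $x$ and $y$ of $M$. The kernel functions are

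$$\varphi_0=\frac{(\pi-\alpha)\cot\alpha}{4\pi^2},\quad \varphi=\frac{(\pi-\alpha)\csc\alpha}{4\pi^2}\ \text{ on } S^3,\qquad \varphi_0=\frac{\coth\alpha}{4\pi},\quad \varphi=\frac{\operatorname{csch}\alpha}{4\pi}\ \text{ on } H^3 .$$

Take a positive orthonormal frame $e_1,e_2,e_3$, parallel along the geodesic segment from $x$ to $y$, with $e_3$ its unit tangent. Put $\xi_k=dx\cdot e_k$ and $\zeta_k=dy\cdot e_k$. Writing wedge products by juxtaposition, let

$$\eta_P=\varphi'(\alpha)\,(\xi_1\zeta_2+\zeta_1\xi_2)-\varphi_0'(\alpha)\,(\xi_1\xi_2+\zeta_1\zeta_2).$$

Our basic 2-form $\eta=\eta(x,y)$ is

$$\eta=\eta_P\ \text{ on } S^3,\qquad\qquad \eta=\eta_P-i\,\varphi(\alpha)\,(\xi_1\zeta_1+\xi_2\zeta_2)\ \text{ on } H^3 .$$

In $R^3$ we take $\varphi_0=\varphi=1/(4\pi\alpha)$ and $\eta=\eta_P$. This is the pullback, by the direction of $y-x$, of the area form $\omega$ of total mass one on $S^2$.

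Let $K=K_1\cup\dots\cup K_m$ be a smooth oriented link. A *diagram* $\Gamma$ is a graph with vertices of valence one (*legs*) and three (*nodes*). The legs are placed in a given cyclic order on $m$ oriented circles, and the three half-edges at each node are cyclically ordered. Every component of $\Gamma$ must have a leg. Double edges are allowed, but no edge joins a vertex to itself. The *degree* is half the number of vertices.

Let $[\Gamma]$ be the class of $\Gamma$ in the usual space of diagrams modulo the AS, IHX and STU relations, with complex coefficients, completed by degree. Our sign in STU is the following. If edges $f,g$ end at consecutive legs, then the diagram with $f$ first, minus the diagram with $g$ first, equals the diagram in which they meet at a node, joined to the circle by a new edge $h$, with cyclic order $(f,h,g)$.

Let $C_\Gamma(K)$ be the space of placements of the vertices at distinct points, with the legs on $K$ in the given order and the nodes anywhere in $M$. Each half-edge gets a coordinate: the curve parameter at a leg, and three positively oriented coordinates, in cyclic order, at a node. Direct the edges, and orient $C_\Gamma(K)$ by listing these coordinates edge by edge, tail before head. Define

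$$\eta_\Gamma=\prod_{\text{edges } a\to b}\eta(x_a,x_b),\qquad I_\Gamma(K)=\int_{C_\Gamma(K)}\eta_\Gamma,\qquad I(K)=\sum_\Gamma\frac{I_\Gamma(K)}{|\mathrm{Aut}\,\Gamma|}\,[\Gamma].$$

The product $I_\Gamma(K)[\Gamma]$ does not depend on the directions of the edges or the cyclic orders at the nodes. These data are ignored in listing the diagrams and counting their automorphisms.

We quote the Euclidean theory from Altschuler and Freidel (1997), Thurston (1999) and Poirier (2002, section 1).

**The Euclidean theorem.** *In $R^3$ the integrals converge, and*

$$I(K)=Z(K)\prod_j\exp\big(Wr(K_j)\,\mathfrak a_j\big).$$

*Here $Z$ is an isotopy invariant, and $\mathfrak a_j$ denotes insertion on the $j$-th circle of a fixed series $\mathfrak a$, called the anomaly. Every real invariant of type $\le n$ is a linear function of the part of $Z$ of degree $\le n$.*

We regard $Z$ as an invariant of links in $S^3$ and $H^3$ by means of stereographic projection and the Poincaré ball. In these spaces, $Wr$ denotes the writhe of DeTurck and Gluck in parallel transport format, and $L$ denotes length.

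**THEOREM 1. HIGHER LINKING INTEGRALS in $S^3$ and $H^3$.**

*For every smooth link $K$ and every diagram $\Gamma$, the integral $I_\Gamma(K)$ converges absolutely, and its integrand is invariant under orientation-preserving isometries. Moreover:*

**(1)** *On $S^3$,*

$$Z(K)=I(K)\prod_j\exp\big(-w_j\,\mathfrak a_j\big),\qquad\text{where } w_j=Wr(K_j).$$

**(2)** *On $H^3$,*

$$Z(K)=I(K)\prod_j\exp\big(-w_j\,\mathfrak a_j\big),\qquad\text{where } w_j=Wr(K_j)+i\,\frac{L(K_j)}{2\pi}.$$

*In both cases $w_j=\int_{K_j\times K_j}\eta$. Consequently every real invariant of type $\le n$ is a finite sum*

$$\sum_{\deg\Gamma\le n}p_\Gamma(w_1,\dots,w_m)\,I_\Gamma(K),$$

*with the same polynomials $p_\Gamma$ in $R^3$, $S^3$ and $H^3$.*

• Let $P_{yx}$ be parallel transport from $x$ to $y$. The coefficient of a single edge joining two circles reads

$$Lk(K_1,K_2)=\int_{K_1\times K_2}P_{yx}\frac{dx}{ds}\times\frac{dy}{dt}\cdot\nabla_y\varphi\;ds\,dt .$$

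These are formulas (2) and (3) of Theorem 1 of DeTurck and Gluck (2004). The integrand of their formula (1) differs from that of (2) by $\partial_s\partial_t(\pi-\alpha)^2/(8\pi^2)$, which integrates to zero.

• DeTurck and Gluck observe that left translation has no analogue in $H^3$ because $SO(3,1)$ is simple. Its complexified Lie algebra is not simple, and the imaginary term in $\eta$ exploits this. Our complex writhe parallels their left-translation writhe $Wr+L/(2\pi)$ on $S^3$.

• Milnor's higher linking numbers are not finite type invariants of closed links. Theorem 2, in section 9, obtains them from the same form $\eta$, for any number of components.

## 2. Historical background.

*Dennis DeTurck and Herman Gluck* announced their linking integrals in 2004, and gave proofs in (2008a) and (2013). Linking integrals in higher-dimensional spheres and hyperbolic spaces are due to Kuperberg (2008), and for spheres also to DeTurck and Gluck (2008b) and to Shonkwiler and Vela-Vick (2011). Bechtluft-Sachs and Samiou (2023) treat the symmetric spaces of rank one. All of these formulas compute the ordinary linking number.

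The closest earlier step beyond it is due to *DeTurck, Gluck, Komendarczyk, Melvin, Shonkwiler and Vela-Vick* (2013). They gave an isometry-invariant integral for Milnor's triple linking number of a three-component link in $S^3$ with vanishing pairwise linking numbers.

In $R^3$, integrals indexed by diagrams came out of Chern–Simons theory, through the work of *Guadagnini, Martellini and Mintchev* (1990), *Bar-Natan* (1995a), *Kontsevich* (1994), and *Bott and Taubes* (1994). The cancellation of boundary faces in section 7 is the method of Kontsevich and of Bott and Taubes.

*Axelrod and Singer* (1994), *Bott and Cattaneo* (1998), *Cattaneo* (1999) and *Lescop* (2020) developed such integrals on closed 3-manifolds. Their 2-forms come from Hodge theory or from auxiliary choices, such as a point at infinity and a framing. The spherical half of Theorem 1 gives this theory a closed form on the round sphere, and identifies the resulting invariant. The identity in our spherical Key Lemma is one of the conditions that *Cattaneo and Mnev* (2010) impose on their "improved" 2-forms.

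That work does not cover $H^3$, where the kernel decays like $e^{-\alpha}$ while volume grows like $e^{2\alpha}$. We know of no earlier formulas of this kind there for invariants beyond the linking number.

## 3. Organization of this report.

Section 4 records the elementary properties of $\eta$. Each space then presents one obstacle: on $S^3$ the form is not closed, and in $H^3$ nodes can escape to infinity. The two Key Lemmas of section 5 deal with these, and section 6 deduces convergence in $H^3$.

In section 7 we find how $I(K)$ changes during an isotopy. In section 8 we shrink the link to a point, recover the Euclidean integrals, and finish the proof of Theorem 1.

Section 9 treats Milnor's invariants, by a noncommutative version of Ampère's Law.

## 4. The form $\eta$ on $S^3$ and $H^3$.

Let $M[2]$ be $M\times M$ with the diagonal blown up. Its boundary is the bundle of unit tangent vectors $(x,u)$. For a metric connection $D$, real or complex, write

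$$\omega(Du)=\frac1{4\pi}(Du\cdot e_1)(Du\cdot e_2),$$

where $(e_1,e_2,u)$ is a positive orthonormal frame.

**LEMMA 1.**

**(a)** *The form $\eta$ is invariant under orientation-preserving isometries, and $\eta(y,x)=-\eta(x,y)$. On $S^3$, reflections change its sign.*

**(b)** *It extends smoothly to $M[2]$, with boundary value*

$$\psi=\omega(Du)+u\cdot G .$$

*On $S^3$, $D=\nabla$ and $G(X,Y)=X\times Y/(4\pi)$. On $H^3$, $Du=\nabla u-i\,dx\times u$ and $G=0$.*

**(c)** *On $S^3$, $d\eta=(\mathrm{vol}_x-\mathrm{vol}_y)/(2\pi^2)$. On $H^3$, $d\eta=0$, and $\|\eta\|\le \text{const}\cdot e^{-\alpha}$ for $\alpha\ge1$.*

**Proof.** The definition of $\eta$ is unchanged by rotating $e_1,e_2$. To exchange $x$ and $y$, use the frame $(e_2,e_1,-e_3)$. To reverse orientation, use $(e_2,e_1,e_3)$. This gives (a).

Let $\kappa=\pm1$ be the curvature, and let $(C,S)$ be $(\cos\alpha,\sin\alpha)$ or $(\cosh\alpha,\sinh\alpha)$ accordingly. Let $u=e_3$ at $x$, and put $\nu_k=\nabla u\cdot e_k$. The Jacobi equation gives

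$$\zeta_k=C\xi_k+S\nu_k\quad(k=1,2),\qquad \zeta_3=\xi_3+d\alpha .$$

Put $\sigma_0=\xi_1\xi_2$, $\sigma_1=\xi_1\nu_2+\nu_1\xi_2$ and $\sigma_2=\nu_1\nu_2$. The structure equations give

$$d\sigma_0=\xi_3\sigma_1,\quad d\sigma_1=2\xi_3(\sigma_2-\kappa\sigma_0),\quad d\sigma_2=-\kappa\,\xi_3\sigma_1,\quad d\xi_3=-\xi_1\nu_1-\xi_2\nu_2 .$$

Substituting for $\zeta_1,\zeta_2$ in the definition of $\eta$, we get

$$4\pi^2\eta=(\pi-\alpha)(\sigma_2+\sigma_0)+CS\,(\sigma_2-\sigma_0)-S^2\sigma_1\qquad\text{on } S^3,\tag{4.1}$$

$$4\pi\eta=\sigma_2-\sigma_0+i\,d\xi_3=(\nu_1-i\xi_2)(\nu_2+i\xi_1)\qquad\text{on } H^3.\tag{4.2}$$

These expressions are smooth in $(x,u,\alpha)$ up to $\alpha=0$, where they take the stated values.

Near antipodal pairs in $S^3$, both $\varphi_0$ and $\varphi$ are smooth functions of $\cos\alpha$, so $\varphi_0'/S$ and $\varphi'/S$ are smooth. The forms $S\xi_1\xi_2$, $S\zeta_1\zeta_2$ and $S(\xi_1\zeta_2+\zeta_1\xi_2)$ are constant multiples of the determinants $\det(x,y,dx,dx)$, $\det(x,y,dy,dy)$ and $\det(x,y,dx,dy)$ in $R^4$. So $\eta$ is smooth there too, which proves (b).

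Differentiating (4.1) gives $2\xi_3\sigma_0-2(\xi_3+d\alpha)\zeta_1\zeta_2=2(\mathrm{vol}_x-\mathrm{vol}_y)$. Differentiating (4.2) gives zero. The decay is visible in the definition of $\eta$. ∎

On a pair of curves $x(s),y(t)$, the form $\eta_P$ restricts to the linking integrand displayed in section 1. In $H^3$, the imaginary part of $\eta$ restricts to $(1/4\pi)\,\alpha_{st}\,ds\,dt$, which integrates to zero for disjoint closed curves. On a single curve, parametrized by arc length, $\alpha_s$ goes from $-1$ to $1$ as $t$ goes from $s$ to $s+L$, so the integral is $L/(2\pi)$. Thus $w_j=\int_{K_j\times K_j}\eta$ in both spaces.

We use the compactification of $C_\Gamma(K)$ due to Axelrod and Singer (1994) and Bott and Taubes (1994). It is a manifold with corners, on which the positions of the nodes define a proper map, and each pair of vertices defines a smooth map to $M[2]$. Hence $\eta_\Gamma$ extends smoothly to it. This proves absolute convergence on $S^3$.

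## 5. Two key lemmas.

**KEY LEMMA, spherical version.** *The fiber integral*

$$\rho(x,z)=\int_{y\in S^3}\eta(x,y)\,\eta(y,z)$$

*vanishes as a 1-form on the space of pairs $x\ne z$. The 1-form $\int_{y\in S^3}\eta(x,y)\,\eta(y,x)$ on $S^3$ also vanishes.*

**Proof.** Since $\|\eta\|=O(\alpha^{-2})$, the first integral converges and is continuous. An element $g$ of $O(4)$ preserves the product of two copies of $\eta$, and multiplies the orientation of the fiber by $\det g$. So $g^*\rho=(\det g)\rho$.

If $x$ and $z$ are not antipodal, invariance under rotations about their geodesic makes $\rho(x,z)$ a combination of $dx\cdot e_3$ and $dz\cdot e_3$. A reflection fixing that geodesic preserves both of these and negates $\rho$. Hence $\rho=0$ at such pairs, and everywhere by continuity.

The second integral converges by Lemma 1(b). Its value at $x$ is a covector fixed by all rotations about $x$, and so is zero. ∎

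For a set $B$ of nodes, let $c(B)$ be the number of edges with exactly one end in $B$. The number of edges inside $B$ is then $(3|B|-c(B))/2$.

**KEY LEMMA, hyperbolic version.** *In $H^3$, if $c(B)\le2$ for some nonempty set $B$ of nodes, then $\eta_\Gamma$ vanishes identically.*

**Proof.** Let $X$ be a Killing field and put $W=\frac12\nabla\times X$, so that $\nabla_vX=W\times v$. In curvature $-1$, the identity $\nabla^2_{v,v'}X=R(v,X)v'$ for Killing fields becomes $\nabla_vW=-X\times v$. Thus $W$ is also a Killing field, and the complex Killing field $Y=X-iW$ satisfies

$$\nabla_vY=i\,Y\times v .$$

At any given point we can prescribe $X$ freely while taking $W=0$. So three such fields $Y$ are linearly independent there.

Let $Y$ act simultaneously on both ends of an edge. Then $Du$ takes on $Y$ the value $\nabla_uY-iY\times u=0$. By (4.2), $\eta$ is a constant times the product of the 1-forms $Du\cdot e_1$ and $Du\cdot e_2$, both of which therefore annihilate $Y$.

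So the edges inside $B$ contribute a product of $3|B|-c(B)$ one-forms on $(H^3)^B$. At each point these lie in a complex vector space of dimension $3|B|-3$. If $c(B)\le2$, their product is zero. ∎

## 6. Convergence in $H^3$.

Fix a point $o\in H^3$. We measure forms on configuration spaces in the product metric, using the curve parameter as the coordinate for each leg.

**PROPOSITION 1.** *In $H^3$, the integral of $\|\eta_\Gamma\|$ over $C_\Gamma(K)$ is finite. The part where some node is at distance at least $R$ from $o$ tends to zero as $R\to\infty$. This holds uniformly for the links of a smooth isotopy, and also on the total space of the isotopy.*

**Proof.** We may assume that $\Gamma$ has $N\ge1$ nodes and $E$ edges. By the Key Lemma, we may also assume that $c(B)\ge3$ for every nonempty set $B$ of nodes.

*Step 1. A local bound.* Let $\Delta$ be a subgraph of $\Gamma$ containing all or none of the legs. For every radius $r'$,

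$$\int_{\text{nodes of }\Delta\text{ within } r'\text{ of } o}\|\eta_\Delta\|<\infty .\tag{6.1}$$

Indeed, each coefficient of $\eta_\Delta$ is extracted by multiplying by a monomial in the differentials of the coordinates. The product is a smooth top-degree form on a compact part of the compactification. The same argument applies on the total space of an isotopy, and uniformly on its slices.

The constants below depend on $K$ only through the bounds (6.1), a bound on its first derivatives, and the radius $r$ of a ball about $o$ containing it.

*Step 2. Reduction to a scalar integral.* Divide $H^3$ into the Voronoi cells of a maximal $\frac12$-separated set. They have diameter at most $1$, and their volumes are bounded below. Confine each node $v$ to a cell, with center $p_v$, and put $p_v=o$ for each leg.

Call an edge $ab$ *short* if $\alpha(p_a,p_b)\le2r+3$. Any other edge contributes a factor of norm at most $\text{const}\cdot e^{-\alpha(p_a,p_b)}$, by Lemma 1(c).

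The short edges group the vertices into clusters of bounded diameter, where we put all the legs in one cluster. A cluster without legs can be moved near $o$ by an isometry. So (6.1) bounds the contribution of each cluster, and the integral of $\|\eta_\Gamma\|$ over the chosen cells is at most $\text{const}\cdot\prod_{ab}e^{-\alpha(p_a,p_b)}$.

Let $\Gamma_o$ be the graph obtained by merging all the legs into one vertex, placed at $o$, and discarding the edges between legs. After summing over cells, it suffices to prove that

$$\int_{(H^3)^N}\ \prod_{e\in\Gamma_o}e^{-\alpha_e}<\infty,\tag{6.2}$$

where $\alpha_e$ is the distance between the ends of $e$. The tails in the proposition are bounded by constant multiples of the tails of (6.2).

*Step 3. Graphs without bridges.* Let $\Omega_k$ be the ball of radius $k\ge1$ about $o$. For $x,z\in\Omega_k$ at distance $\delta$, we claim that

$$\int_{\Omega_k}e^{-\alpha(x,y)-\alpha(y,z)}\,dy\le \text{const}\cdot k^2e^{-\delta}.\tag{6.3}$$

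In terms of $a=\alpha(x,y)$ and $b=\alpha(y,z)$, the volume element is $2\pi\sinh a\,\sinh b\,da\,db/\sinh\delta$. Here $a\le2k$ and $|a-b|\le\delta$, so the integral is at most $2\pi k\delta/\sinh\delta$. Since $\delta\le2k$, this gives (6.3). The case $\delta=0$ follows by continuity.

A connected graph without bridges can be built from any one vertex by successively attaching paths whose two ends, possibly equal, lie in the part already built (Robbins, 1939). Start from the vertex at $o$, and integrate out these paths in reverse order using (6.3). For such a graph with $N$ further vertices, the integral of $\prod e^{-\alpha_e}$ over $\Omega_k^N$ is therefore at most $\text{const}\cdot k^{2N}$.

*Step 4. Removing one edge.* Every edge cut of $\Gamma_o$ has at least three edges. So for each edge $f$, the graph $\Gamma_o-f$ is connected and has no bridges.

If the farthest node is at distance between $k-1$ and $k$ from $o$, then some edge has length at least $(k-1)/E$. On this region,

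$$\prod_ee^{-\alpha_e}\le e^{-(k-1)/E}\sum_f\ \prod_{e\ne f}e^{-\alpha_e}.$$

By Step 3, the region contributes at most $\text{const}\cdot k^{2N}e^{-k/E}$. Summing over $k$ proves (6.2). ∎

## 7. Moving the link.

Let $K^\tau$, $0\le\tau\le1$, be a smooth isotopy. We first compute what happens when a whole component of a diagram collapses onto the link.

Let $\Delta$ be a connected diagram whose legs are ordered along a line. For a unit vector $v\in R^3$, let $Q_v(\Delta)$ be the compactified space of its placements in $R^3$ with the legs in order on the line spanned by $v$, modulo dilations and translations along that line. These spaces form a bundle $\pi:Q(\Delta)\to S^2$, whose total dimension is twice the number of edges. Let $u_e$ be the direction of the edge $e$, and put

$$c_\Delta=\int_{Q(\Delta)}\prod_e\omega(u_e).$$

Let $\Sigma$ be the surface with coordinates $(\tau,s)$, mapped to $M$ by one moving component of the link. Let $T$ be the unit tangent of that component.

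**LEMMA 2.** *The fiber integral of $\prod_e\psi(u_e)$ over $Q_T(\Delta)$ is the 2-form $c_\Delta\,T^*\psi$ on $\Sigma$.*

**Proof.** In a local positive orthonormal frame along $\Sigma$, we have $Du=du+b\times u$, where $b$ is a 1-form with values in $\mathbb C^3$. We show that for every such $b$, and every vector-valued 2-form $G$ on $\Sigma$,

$$\pi_*\prod_e\big(\omega(Du_e)+u_e\cdot G\big)=c_\Delta\,\omega(Dv)+c'_\Delta\,v\cdot G\qquad\text{on }\Sigma\times S^2,\tag{7.1}$$

where $c'_\Delta$ depends only on $\Delta$.

At each point, both sides are polynomials in the value of $b$. So it suffices to treat real $b$. Both sides are independent of the frame, and hence we may take $b=0$ at the point in question.

Since $\Sigma$ is a surface, terms containing $G$ twice vanish. The left side becomes

$$\pi_*\prod_e\omega(u_e)+\Big(\pi_*\sum_eu_e\prod_{f\ne e}\omega(u_f)\Big)\cdot G .$$

The first term is a rotation-invariant 2-form on $S^2$ with integral $c_\Delta$, and so equals $c_\Delta\,\omega$. The expression in parentheses is a rotation-equivariant map $S^2\to R^3$, and so equals $c'_\Delta v$ for some constant $c'_\Delta$. This proves (7.1).

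Now put $v=T$. The form $T\cdot G$ vanishes on $\Sigma$: in $H^3$ because $G=0$, and on $S^3$ because $\partial x/\partial s$ is parallel to $T$. ∎

Orient $Q(\Delta)$ by means of the corresponding boundary face below, with the common sign chosen so that $c_\Delta=1$ for a single edge. Put

$$\mathfrak a'=\frac12\sum_\Delta\frac{c_\Delta}{|\mathrm{Aut}\,\Delta|}[\Delta].$$

This is the usual integral for the anomaly. We will confirm in section 8 that $\mathfrak a'=\mathfrak a$.

**PROPOSITION 2.** *On $S^3$ and in $H^3$, the series $Z'(K)=I(K)\prod_j\exp(-w_j\mathfrak a'_j)$ is an isotopy invariant.*

**Proof.** Apply Stokes' theorem to $\eta_\Gamma$ on the compactified configurations over an interval $[\tau_0,\tau_1]$, and sum over $\Gamma$ with the weights in $I(K)$.

*The interior term on $S^3$.* By Lemma 1(c), $d\eta_\Gamma$ is a sum of terms in which the factor for one edge $ab$ is replaced by a multiple of $\mathrm{vol}_a$. If $b$ is a leg, such a term does not contain $ds_b$, and so vanishes. If $b$ is a node, it now occurs in exactly two factors. Integrating over $x_b$ first gives zero, by the spherical Key Lemma. Fubini's theorem applies because each term is smooth on the compactification.

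*The interior term in $H^3$.* Choose a compactly supported smooth function $\chi$, with $0\le\chi\le1$ and $\|d\chi\|\le1$, equal to $1$ on a ball $\Omega_R$ containing the isotopy. Multiply $\eta_\Gamma$ by $\chi_\Gamma=\prod_{\text{nodes}}\chi(x_v)$. This does not disturb any cancellation below. The interior term is $\int d\chi_\Gamma\,\eta_\Gamma$. By Proposition 1, it tends to zero as $R\to\infty$, while the truncated integrals tend to $I_\Gamma(K^\tau)$ uniformly in $\tau$.

*The faces.* Apart from $\tau=\tau_0$ and $\tau=\tau_1$, each face of codimension one records the collision of a set $A$ of vertices at a point $x$. It fibers over the configurations with $A$ collapsed. The fiber consists of placements of $A$ in $T_xM$, with any legs on the tangent line, modulo translations and dilations. An edge inside $A$ contributes $\psi(u_e)$, and all other edges contribute forms pulled back from the base. There are four cases, taken in order.

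(i) *$A$ consists of two vertices, not both legs, joined by exactly one edge; or of two legs not joined by an edge.* In the first situation the fiber is a 2-sphere, over which $\psi$ has integral $1$. In the second it is a point. These faces cancel in threes, by the IHX and STU relations.

(ii) *The subgraph on $A$ is disconnected, or has a node of valence one.* Translate one of its components, along the tangent line if $A$ contains legs, or else slide that node along its edge. This gives a vector field along the fiber, nonzero almost everywhere, which fixes every $u_e$. So the integrand vanishes on the face.

(iii) *The subgraph on $A$ has a node $b$ of valence two.* Direct its edges as $a\to b\to c$, where possibly $a=c$. The involution $x_b\mapsto x_a+x_c-x_b$ of the fiber, defined almost everywhere, exchanges the directions of these two edges. It preserves the integrand and reverses orientation, so the integral vanishes.

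(iv) *Otherwise $A$ is a whole component $\Delta$ of $\Gamma$,* collapsing onto some $K_j$. By Lemma 2 the fiber contributes $c_\Delta T^*\psi$. This form contains $d\tau$, so the rest of the diagram contributes its own integral for the link $K^\tau$. The class $[\Gamma]$ does not depend on where $\Delta$ is inserted on the $j$-th circle. Summing over the places of insertion therefore integrates $T^*\psi$ around all of $K_j$.

We conclude that

$$I(K^{\tau_1})-I(K^{\tau_0})=\int_{\tau_0}^{\tau_1}\sum_jf_j(\tau)\,\mathfrak a'_j\,I(K^\tau)\,d\tau ,$$

where $f_j\,d\tau$ is, up to a fixed sign, twice the integral of $T^*\psi$ around $K_j$. A single edge with both ends on the $j$-th circle has coefficient $w_j/2$ in $I$ and $1/2$ in $\mathfrak a'_j$. So the degree one part of this equation says that $f_j=dw_j/d\tau$. Hence $dZ'/d\tau=0$. ∎

## 8. Shrinking the link, and the proof of Theorem 1.

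Use conformal coordinates in which $S^3=R^3\cup\{\infty\}$, $H^3$ is the unit ball, and $o=0$. Every isotopy class contains a link $K$ which lies in the ball $|x|<\frac12$ and is parametrized by trigonometric polynomials. Let $\tau K$ be its image under multiplication by $\tau$, for $0<\tau\le1$.

**PROPOSITION 3.** *As $\tau\to0$, the integral $I_\Gamma(\tau K)$, computed in $S^3$ or $H^3$, tends to the integral $I_\Gamma(K)$ computed in $R^3$.*

We use two standard facts.

• A bounded oriented semialgebraic submanifold of Euclidean space has finite volume. Its boundary, as a current, is an integer combination of such submanifolds of one dimension less. See Hardt, Lambrechts, Turchin and Volić (2011, section 3).

• The members of a bounded semialgebraic family of $k$-dimensional sets have uniformly bounded $k$-volume. See Yomdin and Comte (2004, chapter 5).

**Proof.** Embed $S^3[2]$ in $R^{12}$ by recording two points of $S^3\subset R^4$ and the direction of the chord between them. The image is a compact semialgebraic manifold with boundary.

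Consider a Euclidean configuration on $K$, with leg parameters $s_a$, vertex positions $z_a$, and no node at $0$. To this configuration and to $\tau\in(0,1)$, assign the point that records

$$\tau,\qquad s_a\in S^1\ \text{ for each leg},\qquad (\tau z_a,\tau z_b)\in S^3[2]\ \text{ for each edge},$$

$$z_v\in S^3\ \text{ and }\ (\tau z_v,0)\in S^3[2]\ \text{ for each node}.$$

These points form a bounded oriented semialgebraic manifold $V$, with slices $V_\tau$.

*Reduction to a smooth form.* On $S^3$ we have $I_\Gamma(\tau K)=\int_{V_\tau}\Phi$ for a fixed smooth form $\Phi$ on the ambient space, namely the product of the edge forms.

In $H^3$ the same is true after inserting the cutoff $\chi_\Gamma$ and extending by zero. The construction of $V$ applies equally to any subgraph of $\Gamma$. Since the volumes of its slices are bounded, (6.1) holds uniformly for the links $\tau K$. So by the proof of Proposition 1, the error caused by the cutoff tends to zero as $R\to\infty$, uniformly in $\tau$.

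In both cases, then, it suffices to show that $\int_{V_\tau}\Phi$ tends to the Euclidean integral.

*The limit.* Let $V_0$ be the part of $-\partial V$ at $\tau=0$. The parts of $V$ and $\partial V$ over the open interval $(0,\tau)$ have volumes tending to zero. So Stokes' theorem shows that $V_\tau\to V_0$ as currents. Subdivide $V_0$ into cells on each of which the set $B$ of nodes with $z_v=\infty$ is constant.

First consider the open set where $B$ is empty. In our coordinates, the direction of $\tau z_b-\tau z_a$ does not depend on $\tau$. So here $V_\tau$ is the image of one fixed set, the Euclidean configurations with their directions recorded, under a map that is smooth up to $\tau=0$. Hence this part of $V_0$ is the Euclidean configuration space, with multiplicity one. On it, each edge maps to the sphere of directions at $o$, where $\eta$ restricts to $\omega$. This part contributes the Euclidean integral.

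Now consider a cell with $B$ nonempty. If $v\in B$ and $a\notin B$, then in the limit $\tau z_a\to0$ and $|z_a|/|z_v|\to0$. So the point of $S^3[2]$ recorded for $(\tau z_v,\tau z_a)$ coincides with the one recorded for $(\tau z_v,0)$.

The factors of $\Phi$ for edges meeting $B$ are therefore pulled back from the data recorded for pairs of points in $\{\tau z_v:v\in B\}\cup\{0\}$. These data lie in the closure of a semialgebraic set of dimension $3|B|$, and this closure has the same dimension. But the product of those factors has degree $3|B|+c(B)$, and $c(B)>0$ because every component of $\Gamma$ has a leg. So $\Phi$ vanishes on the cell. ∎

**Proof of Theorem 1.** Invariance of the integrands is Lemma 1(a). Convergence and the formula for $w_j$ were proved in sections 4 and 6.

Take $K$ as above. By Proposition 2, $Z'(\tau K)$ does not depend on $\tau$. Let $\tau\to0$ and apply Proposition 3, both to $I$ and to the integrals $w_j$. The Euclidean theorem gives

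$$Z'(K)=Z(K)\prod_j\exp\big(Wr_{R^3}(K_j)\,(\mathfrak a_j-\mathfrak a'_j)\big).$$

Apply this to two unknots with different Euclidean writhes. Both $Z$ and $Z'$ are isotopy invariants with constant term $1$, so $\mathfrak a'=\mathfrak a$. Hence $Z'=Z$ on every isotopy class, which proves (1) and (2). The last assertion follows from the universality of $Z$. ∎

## 9. Milnor's invariants on $S^3$ and $H^3$.

Now let the link be $K=K_0\cup K_1\cup\dots\cup K_m$. Choose a base point on each component, so that the legs on it are linearly ordered. For a diagram with linearly ordered legs, $I_\Gamma(K)$ denotes the integral over the placements that respect this order.

Let $\mathcal R$ be the ring of complex polynomials in noncommuting variables $X_1,\dots,X_m$, modulo all monomials in which a variable is repeated.

Call $\Gamma$ a *tree* if it becomes a tree rooted at $K_0$ when $K_0$, and each other circle that carries legs, is collapsed to a point. Direct its edges toward the root, and label them by elements of $\mathcal R$ as follows.

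• At a node with cyclic order $(Y,\text{outgoing edge},Y')$, the outgoing label is $[Y,Y']$.

• A circle $K_j$, $j\ge1$, that carries legs has exactly one outgoing edge. If its leg comes last, and the earlier legs bring $Y_1,\dots,Y_k$, then its label is $[\cdots[[X_j,Y_1],Y_2],\dots,Y_k]$. If its leg does not come last, the label is $0$.

Let $W(\Gamma)$ be the product, in order, of the labels arriving at $K_0$. Put $W=1$ on the empty diagram, and $W=0$ on all other diagrams that are not trees.

Weights of this kind go back to Bar-Natan (1995b) and to Habegger and Masbaum (2000). Euclidean integrals for the Milnor invariants of string links appear in Koytcheff, Munson and Volić (2013). The proof below uses the iterated integrals of Chen (1977).

**THEOREM 2. MILNOR INTEGRALS in $S^3$ and $H^3$.**

*Suppose that every proper sublink of $K$ is trivial up to link homotopy, so that Milnor's invariants $\mu(i_1\dots i_m0)$ are well-defined integers for all permutations $(i_1,\dots,i_m)$ of $(1,\dots,m)$. Then*

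$$\sum_\Gamma W(\Gamma)\,I_\Gamma(K)=1+\sum\mu(i_1\dots i_m0)\,X_{i_1}\cdots X_{i_m}.$$

*The sum on the left is finite, and its integrals converge absolutely.*

**Proof.** The integrals are parts of those in Theorem 1, so they converge absolutely.

Take the trees with just one leg on $K_0$, place that leg at a free point $y$, integrate over the other vertices, and sum with weights $W$. The result is an $\mathcal R$-valued 1-form $\mathcal B$ on the complement of $K_1\cup\dots\cup K_m$. It is continuous: on $S^3$ it is a sum of integrals over compact fibers, and in $H^3$ it is a locally uniform limit of such sums, by the estimate of section 6.

Two branches using the same circle have product zero in $\mathcal R$. So the left side of the theorem is $h(K_0)$, where

$$h(\gamma)=1+\sum_{k\ge1}\int_{s_1<\dots<s_k}\mathcal B(\gamma'(s_1))\cdots\mathcal B(\gamma'(s_k))\,ds_1\cdots ds_k .$$

The function $h$ is multiplicative under concatenation of loops. We prove the following by induction on $m$, the case $m=0$ being trivial.

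**Claim.** *If $K_1\cup\dots\cup K_m$ is homotopically trivial, then $h$ is a homomorphism on the fundamental group of its complement. If the whole link $K$ is homotopically trivial, then $h(K_0)=1$.*

Move $K_0$ by an isotopy that fixes its base point and the other components, and repeat the proof of Proposition 2. The weight $W$ satisfies AS, IHX and STU, by antisymmetry and the Jacobi identity. Faces of type (iv) have weight zero. The only new faces are those where one leg reaches a base point.

If this leg is incoming, the branch that feeds it involves neither $\tau$ nor any other vertex. Its form has degree one more than the dimension of its space of placements, and so vanishes.

If the leg is outgoing from $K_j$, it can reach either end of the cut circle. At the beginning, the weight is zero unless there are no incoming legs, and then the label is $X_j$. At the end, the incoming legs range over all of $K_j$. Summing and integrating over their branches replaces the label by $h_j^{-1}X_jh_j$, where $h_j$ is the iterated integral along $K_j$ built from the components other than $K_0$ and $K_j$. By induction $h_j=1$, so the two ends cancel.

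Thus $h(K_0)$ is unchanged by the isotopy. A generic homotopy of based loops is an isotopy except at finitely many self-crossings, and $h$ is continuous across these and under rounding of corners. So $h$ is a homomorphism on the fundamental group.

Let $\gamma_j$ be a positive meridian of $K_j$. Setting $X_j=0$ amounts to deleting $K_j$, which makes $\gamma_j$ contractible. The linear terms of $h$ are linking numbers. Hence

$$h(\gamma_j)=1+X_j+(\text{longer monomials containing }X_j).$$

The ideal generated by $X_j$ has square zero, so all conjugates of $h(\gamma_j)$ commute. Therefore $h$ factors through the link group of Milnor (1954), which here is the reduced free group on the $\gamma_j$.

It follows that $h$ is the Magnus expansion $\gamma_j\mapsto1+X_j$, followed by the ring homomorphism $X_j\mapsto h(\gamma_j)-1$. This ring homomorphism fixes $1$ and every monomial of length $m$. Under the hypothesis of the theorem, the Magnus expansion of $K_0$ is the right side of the stated formula, by the definition of Milnor's invariants. It equals $1$ if $K$ is homotopically trivial. This proves both the claim and the theorem. ∎

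• The value does not depend on the base points, so they can be averaged away with respect to arc length.

• For $m=1$ we recover the linking number, and for $m=2$ we get the triple linking number, now in $H^3$ as well as $S^3$.

• By Milnor (1957), an invariant with repeated indices equals one with distinct indices for a link of zero-framed parallel copies. So Theorem 2 computes all the first nonvanishing Milnor invariants of any link.
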